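\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{Well-posedness and non-uniqueness for scalar conservation laws with interacting controlled moving bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ODE-PDE model of traffic control by a fleet of autonomous vehicles. Each vehicle has a time-dependent desired speed, is slowed down by the traffic just ahead of it, and limits the flux at its own position. The vehicles may meet, travel together and overtake each other without restriction. We prove existence for all bounded data and all measurable controls. For data and controls of bounded variation we prove uniqueness and continuous dependence, under a mild condition on the controls at the free-flow speed. Neither assumption on the controls can be dropped: without one of them, a single vehicle can generate a continuum of entropy solutions. With two vehicles, the dependence on the data is in general not Lipschitz. The uniqueness proof uses no total variation estimate on the density. It rests on a description of the characteristics that a vehicle can emit.
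\end{abstract}

\section{Introduction and main results}
\subsection{Presentation of the problem}
A few autonomous vehicles (briefly AVs), driven at well chosen speeds, can regulate the traffic around them. At the macroscopic scale, the bulk traffic obeys the Lighthill-Whitham-Richards equation \cite{LW55,Ric56} and each AV acts as a moving bottleneck. A control theory for this model requires that the speeds assigned to the AVs determine the traffic, and that they do so in a stable way.

Delle Monache and Goatin \cite{DG14} modeled one bottleneck, with constant desired speed, by a pointwise constraint on the flux, and constructed solutions by wave-front tracking. For this model Liard and Piccoli obtained Lipschitz dependence on $BV$ data, by means of generalized tangent vectors \cite{LP19}, and existence of entropy solutions \cite{LP21}. Time-dependent desired speeds were treated by Garavello, Goatin, Liard and Piccoli \cite{GGLP}. They prove existence for data and controls of bounded variation, for one AV or for AVs whose trajectories do not interact, and they do not prove uniqueness. Interacting AVs are studied by Goatin, Daini, Delle Monache and Ferrara \cite{GDDF} for Riemann-type data and numerically. Well-posedness is known when the coupling is weakened, either by prescribing the trajectories \cite{CG07,AGS,DG17,Syl22} or by letting the vehicle react to an averaged density \cite{Syl21}. Vehicles which do not act on the traffic are treated in \cite{CM03}. To our knowledge, for the fully coupled model, uniqueness was open even for one controlled AV, and existence was open for interacting AVs. This paper deals with both questions.

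For $M\geq1$ and $T>0$ we consider the system
\begin{equation}\label{eq}
\begin{array}{ll}
\partial_t\rho+\partial_xf(\rho)=0, & (t,x)\in(0,T)\times\R,\\
f(\rho(t,y_i(t)))-\dot y_i(t)\rho(t,y_i(t))\leq\alpha_iR(\dot y_i(t)), & i=1,\dots,M,\\
\dot y_i(t)=\min\{u_i(t),v(\rho(t,y_i(t)+))\}, & i=1,\dots,M,\\
\rho(0,\cdot)=\rho_0,\quad y(0)=y_0\in\R^M. &
\end{array}
\end{equation}
The density $\rho$ takes values in $[0,1]$. The flux satisfies $f\in C^2([0,1])$, $f(0)=f(1)=0$ and $f''<0$. The speed of the cars is $v(\rho)=f(\rho)/\rho$, and $V=v(0)=f'(0)$ is the free-flow speed. The $i$-th AV has position $y_i$, and its desired speed $u_i:[0,T]\to[0,V]$ is the control. The function
\[
R(\sigma)=\max_{\rho\in[0,1]}\big(f(\rho)-\sigma\rho\big)
\]
is the capacity of the road for an observer moving at speed $\sigma$, and $\alpha_i\in(0,1)$ is the fraction of it left by the $i$-th AV. No order is imposed on the $y_i$, so the AVs can pass each other. For $M=1$ this is the model of \cite{GGLP}. If moreover $f(\rho)=\rho(1-\rho)$ and $u_1$ is constant, it is the model of \cite{DG14,LP19}.

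\subsection{Main results}
Solutions are understood in the entropy sense of Definition \ref{def}. We use two assumptions on the controls.
\begin{itemize}
\item[\textbf{(H1)}] Each $u_i$ has bounded variation.
\item[\textbf{(H2)}] If $u_i(t+)=V$ for some $t\in[0,T)$, then $u_i=V$ on some interval $(t,t+\delta)$.
\end{itemize}
They hold for all piecewise constant controls, and for all $BV$ controls with values in $[0,V']\cup\{V\}$, where $V'<V$.

\begin{theorem}\label{main}
Assume \textbf{(H1)} and \textbf{(H2)}. Let $y_0\in\R^M$, and let $\rho_0\in L^\infty(\R;[0,1])$ have a right limit at each $y_{0,i}$ (for instance $\rho_0\in BV$). Then \eqref{eq} has exactly one solution $(\rho,y)$. Moreover, if $(\rho^m,y^m)$ are any solutions whose data and measurable controls satisfy
\[
\|\rho_0^m-\rho_0\|_{L^1(\R)}+|y_0^m-y_0|+\|u^m-u\|_{L^1(0,T)}\to0,
\]
then $\sup_{t\in[0,T]}\big(\|\rho^m(t)-\rho(t)\|_{L^1(\R)}+|y^m(t)-y(t)|\big)\to0$.
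\end{theorem}

Existence needs no regularity at all. Set $\mathcal X=C([0,T];L^1_\loc(\R))\times C([0,T];\R^M)$.

\begin{theorem}\label{exist}
For all $\rho_0\in L^\infty(\R;[0,1])$, $y_0\in\R^M$ and measurable $u:[0,T]\to[0,V]^M$, problem \eqref{eq} has a solution. If $\rho_0^m\to\rho_0$ in $L^1_\loc$, $y_0^m\to y_0$ and $u^m\to u$ in $L^1$, then every sequence of corresponding solutions has a subsequence which converges in $\mathcal X$ to a solution for $(\rho_0,y_0,u)$.
\end{theorem}

The next theorem shows the limits of Theorem \ref{main}.

\begin{theorem}\label{counter}
Let $f(\rho)=\rho(1-\rho)$, so that $V=1$.
\begin{itemize}
\item[\textbf{A.}] Let $M=1$ and $\alpha_1<8/9$. There are a Riemann datum $\rho_0$ and a measurable control, taking three values in $[0,1)$, for which \eqref{eq} has a continuum of solutions.
\item[\textbf{B.}] Let $M=1$ and $\alpha_1<8/9$. There are a compactly supported $\rho_0\in BV$ and a control $u\in BV$, violating \textbf{(H2)} only at $t=0$, for which \eqref{eq} has a continuum of solutions with $\sup_t\TV(\rho(t))<\infty$.
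\item[\textbf{C.}] Let $M=2$ and $\alpha_1=\alpha_2$. There are a constant $\rho_0$, controls satisfying \textbf{(H1)} and \textbf{(H2)}, and $c>0$, such that the densities $\rho^d$ obtained from $y_0=(0,d)$ satisfy, for small $d>0$,
\[
\|\rho^d(T)-\rho^0(T)\|_{L^1(\R)}\geq c\,d^{2/3}|\log d|^{-2}.
\]
\end{itemize}
\end{theorem}

By part B, uniqueness is false in the full class where \cite{GGLP} proves existence. By part C, the Lipschitz estimate of \cite{LP19} does not extend to controlled fleets. Theorems \ref{main} and \ref{exist} have the following consequence for control problems.

\begin{corollary}\label{cor}
Let $\rho_0$ and $y_0$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Let $V'<V$ and $B\geq0$. On the set of controls with values in $([0,V']\cup\{V\})^M$ and $\TV(u)\leq B$, the map $u\mapsto(\rho,y)$ is well defined and continuous from $L^1$ to $\mathcal X$. Every lower semicontinuous cost $J(\rho,y,u)$ attains its minimum on this set.
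\item The controls for which the solution is unique form a dense $G_\delta$ subset of $L^1((0,T);[0,V]^M)$.
\end{enumerate}
\end{corollary}

Section \ref{prelim} defines solutions and collects the tools: characteristics, a variational formula and an entropy balance. Section \ref{sec:exist} proves Theorem \ref{exist}. Section \ref{sec:uniq} proves Theorem \ref{main} and Corollary \ref{cor}. The examples of Theorem \ref{counter} are built in Section \ref{sec:counter}. The proofs of the technical lemmas are given in the Appendix.

\section{Notations and preliminary materials}\label{prelim}
We write $a\vee b=\max\{a,b\}$ and $S=[f'(1),V]$. The function $v$ is $C^1$, with $v'<0$ on $[0,1]$, and $f'(\rho)<v(\rho)$ for $\rho>0$. The function $R$ is $C^1$, convex, nonincreasing, and positive exactly on $(-\infty,V)$. For $p\in[0,1]$ we have $R(f'(p))=f(p)-pf'(p)$ and $R'(f'(p))=-p$, and there is $c>0$ such that
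\begin{equation}\label{young}
R(\sigma)-\big(f(p)-\sigma p\big)\geq c\,(\sigma-f'(p))^2\qquad\text{for }\sigma\in S.
\end{equation}
Throughout, $y=(y_1,\dots,y_M)$ is a family of Lipschitz curves with $0\leq\dot y_i\leq V$, and $\Gamma$ is the union of their graphs. Functions of time with bounded variation are taken right-continuous. We often use that two Lipschitz functions have the same derivative a.e.\ on the set where they coincide.

\subsection{The counting function and its characteristics}
We call $\rho\in C([0,T];L^1_\loc(\R;[0,1]))$ \emph{entropic outside $\Gamma$} if it is a weak solution of the conservation law in $(0,T)\times\R$ and satisfies Kruzhkov's inequalities \cite{Kru} in the complement of $\Gamma$. Its \emph{counting function} is the Lipschitz function $N$, defined up to a constant, with $\partial_xN=-\rho$ and $\partial_tN=f(\rho)$. The counting function of the constant state $p$ is
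\[
A_p(t,x)=f(p)t-px .
\]
Since $\partial_tN+\sigma\partial_xN\leq R(\sigma)$ a.e., we have
\begin{equation}\label{sub}
N(t,x)-N(s,x')\leq(t-s)R\Big(\frac{x-x'}{t-s}\Big)\qquad\text{for }s<t.
\end{equation}
A \emph{characteristic of density $p$} is a segment of speed $f'(p)$ on which $N-A_p$ is constant. Equality holds in \eqref{sub} along such a segment. We call it \emph{maximal} if it cannot be extended backwards in time. We use two classical facts, see \cite{Daf77} and \cite[Chapter 3]{Evans}.
\begin{itemize}
\item[\textbf{(C1)}] Let $P$ lie on a characteristic of density $p$. If $P$ is not its last point, then
\[
(N-A_p)(P')\geq(N-A_p)(P)-o(|P'-P|)\quad\text{as }P'\to P.
\]
If $P$ is not its first point, the opposite inequality holds. (Apply \eqref{sub} between $P'$ and an end point.) In particular, characteristics of different densities cannot cross at interior points.
\item[\textbf{(C2)}] Near a point $(t,x)\notin\Gamma$ with $t>0$, $N$ is given by the Hopf-Lax formula and is semiconcave in $x$. Hence $\rho(t,x\pm)$ exist, $\rho(t,x-)\leq\rho(t,x+)$, and both are densities of characteristics ending at $(t,x)$. With \textbf{(C1)}, it follows that a maximal characteristic starts on $\Gamma$ or at time $0$.
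\end{itemize}

\begin{lemma}\label{osc}
Let $\rho$ be entropic outside $\Gamma$, let $t>0$, and assume that one of the limits $\rho(t,x_0\pm)$ does not exist. Then, for infinitely many $p$, there are maximal characteristics of density $p$ ending at points $(t,x_m)$, $x_m\to x_0$, whose starting times tend to $t$.
\end{lemma}
\begin{proof}
Let $I$ be the open interval between the lower and upper limits on the side considered. In a punctured neighborhood of $x_0$, $\rho(t,\cdot)$ has no downward jump. Hence it takes every value $p\in I$ along a sequence $x_m\to x_0$ on this side, and a characteristic of density $p$ ends at each $(t,x_m)$. Suppose that, for two values $p<p'$ in $I$, all these characteristics extend back to some time $t-h$. Pick end points $x'<x$ very close to $x_0$, with densities $p'$ and $p$. Since $f'(p')<f'(p)$, the two characteristics cross during $(t-h,t)$, against \textbf{(C1)}. So the conclusion holds, along a subsequence, for all $p\in I$ except at most one.
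\end{proof}

The next lemma is a pointwise form of the strong trace property \cite{Vas}. It allows the curves to touch on arbitrary closed sets, and it is proved in Appendix \ref{app:trace}.

\begin{lemma}\label{trace}
Let $\rho$ be entropic outside $\Gamma$ and let $z$ be a Lipschitz curve. For a.e.\ $t$ the limits $\rho_\pm=\rho(t,z(t)\pm)$ exist, and
\[
\frac{d}{dt}N(t,z(t))=f(\rho_-)-\dot z\rho_-=f(\rho_+)-\dot z\rho_+ .
\]
\end{lemma}

\subsection{The Cauchy problem: definition of solutions}
We set $n_i(t)=N(t,y_i(t))$ and $q_i=\dot n_i$. Thus $q_i$ is the flux of cars passing the $i$-th AV. We also set
\[
a(t,x)=\min\{\alpha_i:\ y_i(t)=x\}\ \text{ on }\Gamma,\qquad a=1\ \text{ outside }\Gamma.
\]

\begin{definition}\label{def}
A function $\rho$, entropic outside $\Gamma$, is \emph{adapted to $y$} if, for every $i$ and a.e.\ $t$, with $\rho_\pm=\rho(t,y_i(t)\pm)$,
\begin{enumerate}
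\item $q_i\leq\alpha_iR(\dot y_i)$;
\item if $\rho_->\rho_+$, then $q_i=a(t,y_i)R(\dot y_i)$.
\end{enumerate}
The pair $(\rho,y)$ is a \emph{solution} of \eqref{eq} if it takes the initial data, $\rho$ is adapted to $y$, and $\dot y_i=\min\{u_i,v(\rho_+)\}$ a.e.\ for every $i$.
\end{definition}

\begin{remark}
Condition 2 says that a non classical shock saturates a constraint. At such a shock the entropy $|\rho-\kappa|$ is produced at the rate $2(f(\kappa)-\dot y_i\kappa-q_i)^+$. For $M=1$, Definition \ref{def} is therefore the trace formulation of \cite[Definition 3.1]{GGLP}, without the requirement $\rho(t)\in L^1\cap BV$; see \cite{AGS} and \cite[Section 2.1]{Syl22}.
\end{remark}

We introduce the notation
\[
\ell_i(t,p)=\alpha_iR(u_i(t))+u_i(t)p,\qquad D_i(t,p)=\big(f(p)-\ell_i(t,p)\big)^+ .
\]
Along a solution, $q_i=\rho_\pm(v(\rho_\pm)-\dot y_i)$. Hence, for a.e.\ $t$,
\begin{gather}
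\dot y_i=v(\rho_+)\quad\Longrightarrow\quad q_i=0\ \text{ and }\ \rho_-\leq\rho_+,\label{follow}\\
0\leq q_i\leq\alpha_iR(u_i),\qquad\dot y_i\leq\min\{u_i,v(\rho_-)\}.\label{basic}
\end{gather}
Note that \eqref{follow} applies whenever $\dot y_i<u_i$.

\subsection{Prescribed trajectories}
In Daganzo's variational theory \cite{Dag05}, a bottleneck is a path of reduced cost; see also \cite{SC17}. We need a rigorous form of this principle for arbitrary Lipschitz curves. For prescribed interfaces, existence and uniqueness were obtained in \cite{Syl22} through finite volumes and dissipative germs. Lemmas \ref{var}, \ref{limit} and \ref{balance} are proved in Appendix \ref{app:var}.

\begin{lemma}\label{var}
Given $y$ and $\rho_0\in L^\infty(\R;[0,1])$, there is exactly one $\rho$ adapted to $y$ with $\rho(0)=\rho_0$. For $0\leq s<t$, its counting function satisfies
\begin{equation}\label{formula}
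N(t,x)=\min\Big\{N(s,\gamma(s))+\int_s^ta(r,\gamma(r))R(\dot\gamma(r))\,dr\ :\ \gamma(t)=x,\ \dot\gamma\in S\Big\}.
\end{equation}
\end{lemma}

\begin{lemma}\label{limit}
Let $\tilde y^m$ be families of piecewise Lipschitz curves, with finitely many jumps, which converge uniformly to $y$. Let $N^m$ satisfy $-1\leq\partial_xN^m\leq0$ and \eqref{formula} with the curves $\tilde y^m$, and assume that $N^m\to N$ locally uniformly. Then:
\begin{enumerate}
\item $\rho=-\partial_xN$ is entropic outside $\Gamma$, with counting function $N$;
\item $-\partial_xN^m(t_m)\to\rho(t)$ in $L^1_\loc$ whenever $t_m\to t>0$;
\item $q_i\geq a(t,y_i)R(\dot y_i)$ for a.e.\ $t$ such that $\rho(t,y_i-)>\rho(t,y_i+)$.
\end{enumerate}
\end{lemma}

\subsection{Entropy balance between two curves}
For $\kappa\in[0,1]$, let $\eta=(\rho-\kappa)^+$ and $Q=f(\rho\vee\kappa)-f(\kappa)$. The $j$-th AV produces this entropy at a rate at most $D_j(t,\kappa)$.

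\begin{lemma}\label{balance}
Let $\rho$ be adapted to $y$. Assume that $\dot y_j=u_j$ for a.e.\ $t$ at which $\rho$ jumps downward at $y_j$; by \eqref{follow}, this holds for solutions. Let $z_1<z_2$ be Lipschitz curves on a time interval, and let $\varphi\geq0$ be Lipschitz. Then, in the sense of distributions,
\begin{align*}
\frac d{dt}\int_{z_1}^{z_2}\eta\varphi\,dx\leq{}&\int_{z_1}^{z_2}(\eta\,\partial_t\varphi+Q\,\partial_x\varphi)\,dx+\sum_{j:\ z_1<y_j<z_2}D_j(t,\kappa)\varphi(t,y_j)\\
&+\big[(Q-\dot z_1\eta)\varphi\big](t,z_1+)-\big[(Q-\dot z_2\eta)\varphi\big](t,z_2-).
\end{align*}
\end{lemma}

Two cars cannot move apart from a common position unless mass appears between them. The following lemma is a version of this principle for vehicles with a speed limit $v(k(t))$.

\begin{lemma}\label{gap}
Let $\rho$ be as in Lemma \ref{balance}, and let $k:[s_1,s_2]\to[k_0,1]$ have bounded variation, with $k_0>0$. There are no Lipschitz curves with $z_1(s_1)=z_2(s_1)$ and $z_1<z_2$ on $(s_1,s_2]$ such that, for a.e.\ $t$,
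\[
\dot z_1\geq v\big(\rho(t,z_1+)\vee k\big),\qquad\dot z_2\leq v\big(\rho(t,z_2-)\vee k\big),
\]
and $D_j(t,\kappa)=0$ whenever $z_1<y_j<z_2$ and $\kappa$ is a value of $k$.
\end{lemma}
\begin{proof}
Suppose that such curves exist, and let $m_\kappa(t)=\int_{z_1}^{z_2}\rho\vee\kappa\,dx$. For a value $\kappa$ of $k$, Lemma \ref{balance} with $\varphi=1$ gives
\[
\dot m_\kappa\leq r_1(v(r_1)-\dot z_1)-r_2(v(r_2)-\dot z_2),
\]
where $r_1=\rho(t,z_1+)\vee\kappa$ and $r_2=\rho(t,z_2-)\vee\kappa$. The right-hand side is Lipschitz in $\kappa$ and nonpositive for $\kappa=k(t)$. Hence $\dot m_\kappa\leq C|\kappa-k(t)|$. Moreover $m_{\kappa'}\leq e^{|\kappa'-\kappa|/k_0}m_\kappa$. So $m(t)=m_{k(t)}(t)$ satisfies, for $t<t'$,
\[
m(t')\leq e^{|k(t')-k(t)|/k_0}\big(m(t)+C(t'-t)\TV(k;[t,t'])\big).
\]
We iterate along a partition of mesh $h$, starting from $m(s_1)=0$, and get $m(s_2)\leq Ch\TV(k)e^{\TV(k)/k_0}$. Thus $m(s_2)=0$, whereas $m(s_2)\geq k_0(z_2-z_1)(s_2)>0$.
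\end{proof}

\section{Proof of Theorem \ref{exist}}\label{sec:exist}
\subsection{Approximate solutions}
Let $h>0$ and $t_k=kh$. Given $\rho(t_k)$ and $y(t_k)$, we proceed on $[t_k,t_{k+1}]$ as follows. We set $\tilde y_i(t)=y_i(t_k)+\int_{t_k}^tu_i$, and we let $\rho$ be adapted to $\tilde y$ (Lemma \ref{var}). Then we let $y_i$ be a Filippov solution \cite{Fil} of $\dot y_i=\omega(\rho(t,y_i))$, where $\omega=\min\{u_i(t),v\}$. It exists because the right-hand side is bounded and measurable. By Lemma \ref{trace}, for a.e.\ $t$ the speed $\dot y_i$ lies between $\omega(\rho_-)$ and $\omega(\rho_+)$, and $q_i=\rho_\pm(v(\rho_\pm)-\dot y_i)$.

We claim that $\dot y_i=\omega(\rho_+)$ a.e.
\begin{itemize}
\item If $\omega(\rho_+)<\dot y_i\leq\omega(\rho_-)$, then $v(\rho_+)<\dot y_i\leq v(\rho_-)$. This gives both $q_i<0$ and $q_i\geq0$.
\item If $\omega(\rho_-)\leq\dot y_i<\omega(\rho_+)$, then $v(\rho_-)\leq\dot y_i<v(\rho_+)$. So $q_i\leq0$ and the jump is downward. By \textbf{(C2)} it lies on some $\tilde y_j$. For a.e.\ such $t$, condition 2 of Definition \ref{def} gives $q_i\geq(\min_j\alpha_j)R(\dot y_i)>0$.
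\end{itemize}
Both cases are impossible, which proves the claim.

The constraint along $\tilde y_i$ and the bound $|\partial_xN|\leq1$ give
\[
n_i(t_{k+1})-n_i(t_k)\leq\int_{t_k}^{t_{k+1}}\big(\alpha_iR(u_i)+u_i-\dot y_i\big)\,dt.
\]
Thus $|y_i-\tilde y_i|\leq Vh$ and, for all $s<t$,
\begin{equation}\label{approx}
0\leq n_i(t)-n_i(s)\leq\int_s^t\big(\alpha_iR(u_i)+u_i-\dot y_i\big)\,dr+Ch.
\end{equation}
By \eqref{basic}, exact solutions have the same properties with $\tilde y=y$ and $h=0$. So both statements of Theorem \ref{exist} follow if we pass to the limit in a sequence $(\rho^m,y^m,\tilde y^m)$ of either kind, with $h_m\to0$ and converging data and controls.

\subsection{Passage to the limit}
Normalize $N^m(0,0)=0$. Along a subsequence, $N^m\to N$ locally uniformly and $y^m,\tilde y^m\to y$ uniformly, with $0\leq\dot y_i\leq u_i$. Lemma \ref{limit} applies, and $\rho^m\to\rho$ in $C([\delta,T];L^1_\loc)$ for every $\delta>0$. For $t\leq\delta$, Kruzhkov's local contraction estimate applies outside $M$ intervals of length $O(\delta+|y_0^m-y_0|)$. Hence the convergence holds in $\mathcal X$.

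Fix $i$. By \eqref{approx} we have $q_i\geq0$, so $\dot y_i\leq\min\{u_i,v(\rho_+)\}$. We now prove equality. For every $\kappa$, the differential equation for $y_i^m$ implies
\begin{equation}\label{bdry}
(Q^m-\dot y_i^m\eta^m)(t,y_i^m+)\leq\kappa\big(\dot y_i^m-v(\kappa)\big)+\big(v(\kappa)-u_i^m\big)^+ .
\end{equation}
Indeed, if $\rho_+^m\leq\kappa$, the left-hand side vanishes and $\dot y_i^m\geq\min\{u_i^m,v(\kappa)\}$. If $\rho^m_+>\kappa$, the left-hand side equals $\kappa(\dot y_i^m-v(\kappa))+\rho_+^m(v(\rho_+^m)-u_i^m)^+$.

We apply Lemma \ref{balance} to $\rho^m$, with $\varphi$ compactly supported in $(0,T)\times\R$, $z_1=y_i^m$, and $z_2$ to the right of the support. We insert \eqref{bdry}, whose right-hand side is affine in $\dot y_i^m$, and let $m\to\infty$. This gives
\begin{align*}
0\leq{}&\iint_{x>y_i}(\eta\,\partial_t\varphi+Q\,\partial_x\varphi)\,dx\,dt+\sum_j\int D_j(t,\kappa)\varphi(t,y_j)\,dt\\
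&+\int\Big(\kappa(\dot y_i-v(\kappa))+(v(\kappa)-u_i)^+\Big)\varphi(t,y_i)\,dt .
\end{align*}
Take $\varphi=\psi(t)(1-|x-y_i(t)|/\eps)^+$ and let $\eps\to0$. For a.e.\ $t$ we obtain, for rational $\kappa$ and then for all $\kappa$,
\begin{equation}\label{point}
(Q-\dot y_i\eta)(t,y_i+)\leq\kappa(\dot y_i-v(\kappa))+(v(\kappa)-u_i)^++\sum_{j:\ y_j(t)=y_i(t)}D_j(t,\kappa).
\end{equation}
We may assume that $\dot y_i=\dot y_j\leq u_j$ for all $j$ in the sum.

Suppose that $\dot y_i<\min\{u_i,v(\rho_+)\}$, and define $\kappa_0>\rho_+$ by $v(\kappa_0)=\dot y_i$. For $j$ in the sum,
\[
f(\kappa_0)-\ell_j(t,\kappa_0)=\kappa_0(\dot y_i-u_j)-\alpha_jR(u_j)<0,
\]
because $\dot y_i<V$. Choose $\kappa$ slightly smaller than $\kappa_0$. Then all terms of \eqref{point} vanish, except $\kappa(\dot y_i-v(\kappa))$, which is negative. This is a contradiction, so $\dot y_i=\min\{u_i,v(\rho_+)\}$ a.e.

Where $\dot y_i=u_i$, condition 1 of Definition \ref{def} follows from \eqref{approx}. Elsewhere $q_i=0$. Condition 2 follows from condition 1 and Lemma \ref{limit}. \qed

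\section{Proof of Theorem \ref{main}}\label{sec:uniq}
\subsection{Ideas of the proof}
We show that two solutions which agree at some time agree a little longer. Consider a cluster of AVs at one point, and let $\rho_R$ be the density just ahead of it. The AVs whose desired speed is below $v(\rho_R)$ are not slowed down for a short time, so their trajectories are known. The other AVs do not act on the traffic for a short time. The density is therefore determined by the first group, and Lemma \ref{gap} then determines the trajectories of the second group.

This argument requires that $\rho_R$ exist at \emph{every} time, including the times at which infinitely many interactions accumulate. We prove this first.

\subsection{Creation of characteristics}
In this subsection $(\rho,y)$ is a solution and \textbf{(H1)} holds.

\begin{lemma}\label{emit}
If a maximal characteristic of density $p$ starts at $(s,x_1)$ with $s>0$, then there is $j$ such that $y_j(s)=x_1$ and
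\[
\ell_j(s-,p)\leq f(p)\leq\ell_j(s+,p).
\]
\end{lemma}
\begin{proof}
Let $J=\{j:y_j(s)=x_1\}$. By \eqref{basic},
\[
\frac d{dt}(N-A_p)(t,y_j(t))=q_j+p\dot y_j-f(p)\leq\ell_j(t,p)-f(p).
\]
We integrate over $[s,s+h]$ and use \textbf{(C1)}. This gives $f(p)\leq\ell_j(s+,p)$ for every $j\in J$.

Suppose now that $\ell_j(s-,p)>f(p)$ for every $j\in J$. Let $\gamma$ be a minimizer in \eqref{formula} ending at $(s,x_1)$. Its restrictions are minimizers too, so $\frac d{dt}N(t,\gamma)=aR(\dot\gamma)$ a.e. Set
\[
e(t)=\frac d{dt}(N-A_p)(t,\gamma(t))=aR(\dot\gamma)+p\dot\gamma-f(p).
\]
For $t$ near $s$, $\gamma$ can only meet the curves $y_j$ with $j\in J$. For a.e.\ $t$ at which it does, we have $\dot\gamma=\dot y_j$ and $q_j=\alpha_jR(\dot y_j)$ for one of them. This forces $\dot y_j=u_j$, since otherwise $q_j=0<R(\dot y_j)$. So $e=\ell_j(t,p)-f(p)$ at such times, and this is bounded below by a positive constant. At the other times \eqref{young} applies. In all cases $e\geq c'(\dot\gamma-f'(p))^2$ a.e.\ near $s$, with $c'>0$.

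By \textbf{(C1)}, $\int_{s-h}^se\leq o(h)$. Consequently, as $h\to0$,
\begin{equation}\label{averages}
\frac{x_1-\gamma(s-h)}h\to f'(p),\qquad\frac{N(s,x_1)-N(s-h,\gamma(s-h))}h\to R(f'(p)).
\end{equation}
Assume that $\gamma(s-h)=y_j(s-h)$ for some $j\in J$ and a sequence $h\to0$. Then \eqref{averages} and \eqref{basic} give $f'(p)\leq u_j(s-)$ and
\[
R(f'(p))\leq\alpha_jR(u_j(s-))\leq\alpha_jR(f'(p)).
\]
Since $\alpha_j<1$, we get $p=0$ and $u_j(s-)=V$. Then $\ell_j(s-,p)=0=f(p)$, contrary to our assumption.

So $\gamma$ avoids $\Gamma$ on some interval $(s-h,s)$. By \eqref{sub} and the strict convexity of $R$ on $S$, it is a segment there, and its speed is $f'(p)$ by \eqref{averages}. Hence $e=0$ on this interval, and $\gamma$ extends the characteristic backwards. This contradicts maximality.
\end{proof}

\begin{lemma}\label{regular}
For every $t\in(0,T]$ and every $x_0\in\R$, the limits $\rho(t,x_0\pm)$ exist.
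\end{lemma}
\begin{proof}
By strict concavity, all but at most $2M$ values of $p$ satisfy $f(p)\neq\ell_j(t-,p)$ for every $j$. For such $p$, and for $s<t$ close to $t$, the two numbers $\ell_j(s\pm,p)-f(p)$ are nonzero and have the same sign. By Lemma \ref{emit}, no maximal characteristic of density $p$ starts at such a time $s$. We conclude by Lemma \ref{osc}.
\end{proof}

\subsection{Uniqueness near a cluster of vehicles}
Consider two solutions with the same data and controls. Let $[0,t_0]$ be the largest interval on which they agree, and suppose that $t_0<T$. The density $\rho(t_0)$ has a right limit at each $y_i(t_0)$, by assumption if $t_0=0$ and by Lemma \ref{regular} otherwise. We may thus take $t_0=0$. By Lemma \ref{var}, it suffices to show that the trajectories agree on some interval $[0,\tau]$.

\medskip
\textbf{Step 0: reductions.} Fix a point occupied by at least one AV, say $x=0$. Set
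\[
N(0,0)=0,\qquad\rho_R=\rho_0(0+),\qquad v_R=v(\rho_R),\qquad\bar u_i=u_i(0+).
\]
Let $\eps>0$ be small. Its size, and the constants in $O(\cdot)$ below, depend only on $f$, $\rho_R$, the $\alpha_i$ and the $\bar u_i$.

The paths in \eqref{formula} have bounded speed. Hence, for a short time, the solutions are unchanged near $x=0$ if we remove the AVs which do not start at $0$ and replace $\rho_0$ by $\rho_R$ on some half-line $(\delta,\infty)$. Choosing $\delta$ and then $\tau$ small, we may assume that
\[
y_0=0,\qquad|\rho_0-\rho_R|\leq\eps\ \text{ on }(0,\infty),\qquad|u_i-\bar u_i|\leq\eps\ \text{ on }[0,\tau].
\]

If $\bar u_i=V$, then by \textbf{(H2)} we may assume $u_i=V$ on $[0,\tau]$. By \eqref{follow}, such an AV has $n_i=0$ and carries no downward jump. So $\rho$ is adapted to the other trajectories. Once $\rho$ is known, the trajectory of such an AV is unique. Indeed, while two candidates satisfy $y_i^1<y_i^2$, the density vanishes between them because $N=0$ on both, and then $\dot y_i^1=V\geq\dot y_i^2$. We can therefore remove these AVs and assume that $\bar u_i<V$ for all $i$.

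We call the $i$-th AV \emph{slow} if $\bar u_i<v_R$, and \emph{fast} otherwise. For each $i$ we fix $\kappa_i>0$, independent of $\eps$ and slightly smaller than $v^{-1}(\bar u_i)$, such that
\begin{itemize}
\item $f'(\kappa_i)<\bar u_i<v(\kappa_i)$, and $v(\kappa_i)<\bar u_j$ whenever $\bar u_j>\bar u_i$;
\item $f(\kappa_i)<\alpha_jR(\bar u_j)+\bar u_j\kappa_i$ whenever $\bar u_j\geq\bar u_i$;
\item $\kappa_i>\rho_R$ if $i$ is slow.
\end{itemize}
For small $\eps$ these inequalities persist on $[0,\tau]$ with the controls in place of their limits. In particular $D_j(\cdot,\kappa_i)=0$ if $\bar u_j\geq\bar u_i$. Steps 1 to 3 apply to each of the two solutions.

\medskip
\textbf{Step 1: if $\bar u_i<\bar u_j$, then $y_i\leq y_j$ on $[0,\tau]$.} We argue by induction on the value of $\bar u_i$. Otherwise $y_j(s_1)=y_i(s_1)$ and $y_j<y_i$ on some interval $(s_1,s_2]$. By induction, an AV with $\bar u_l<\bar u_i$ satisfies $y_l\leq y_j$. Hence $D_l(\cdot,\kappa_i)=0$ for all AVs strictly between $y_j$ and $y_i$. Since $u_i<v(\kappa_i)<u_j$, the equation for $y_j$ and \eqref{basic} give
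\[
\dot y_j\geq v\big(\rho(t,y_j+)\vee\kappa_i\big),\qquad\dot y_i\leq v\big(\rho(t,y_i-)\vee\kappa_i\big).
\]
This contradicts Lemma \ref{gap} with $k=\kappa_i$.

\medskip
\textbf{Step 2: slow vehicles move at their desired speed.} Fix $i$. Let $\kappa\leq1$ be an upper bound for $\rho_0$ on $(0,\infty)$. Assume that, on $[0,\tau]$, $f'(\kappa)\leq u_i$ and $D_j(\cdot,\kappa)=0$ whenever $\bar u_j\geq\bar u_i$. We claim that
\begin{equation}\label{ahead}
\rho(t,x)\leq\kappa\ \text{ for }x>y_i(t),\qquad\text{hence}\qquad\dot y_i\geq\min\{u_i,v(\kappa)\}.
\end{equation}
Apply Lemma \ref{balance} with $\varphi=1$, $z_1=y_i$ and $z_2=X+f'(1)t$, where $X$ is large. The sum vanishes by Step 1. The term at $z_2$ is nonpositive since $Q\geq f'(1)\eta$. At $z_1$, if $\rho_+>\kappa$, concavity gives
\[
\frac{Q}{\eta}=\frac{f(\rho_+)-f(\kappa)}{\rho_+-\kappa}\leq\min\{f'(\kappa),v(\rho_+)\}\leq\dot y_i ,
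\]
so this term is nonpositive too. Since $\int_{z_1}^{z_2}\eta\,dx$ vanishes at $t=0$, \eqref{ahead} follows.

If $i$ is slow, we take $\kappa=\kappa_i$ and obtain $y_i(t)=\int_0^tu_i$. The slow trajectories are thus the same in both solutions. Let $\tilde\rho$ be the density with datum $\rho_0$ adapted to the slow trajectories alone. Let $\tilde N$ be its counting function, with $\tilde N(0,0)=0$.

\medskip
\textbf{Step 3: fast vehicles do not act on the traffic.} We prove that $\rho=\tilde\rho$ on $[0,\tau]$. Let $i$ be fast. Then $v_R\leq\bar u_i<V$, so $\rho_R>0$. Set $\kappa=\min\{1,\rho_R+C\eps\}$, where $C\geq1$ is so large that $v(\kappa)\leq u_j$ on $[0,\tau]$ for all fast $j$. Then \eqref{ahead} applies, and
\begin{equation}\label{speed}
\dot y_i\geq v(\kappa)=v_R+O(\eps).
\end{equation}
For $x\leq y_i(t)$ we have $N(t,x)\geq n_i(t)\geq0$. For $x>y_i(t)$ we have $N(t,x)\geq-\kappa(x-y_i(t))\geq A_\kappa(t,x)$. Also $\tilde N\geq N$ by \eqref{formula}. Therefore
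\begin{equation}\label{lower}
\tilde N\geq\min\{0,A_\kappa\}\ \text{ on }[0,\tau]\times\R,\qquad\tilde N(t,y_i(t))\geq0.
\end{equation}
Since $f'(\rho_R)<v_R$, the point $y_i(t)-f'(\rho_R)t$ is positive for $t>0$. We apply \eqref{sub} from this point at time $0$ and get
\[
\tilde N(t,y_i(t))\leq\rho_R\big(v_Rt-y_i(t)\big)+O(\eps)t.
\]
Together with \eqref{speed} and \eqref{lower}, this yields
\begin{equation}\label{near}
y_i(t)=v_Rt+O(\eps)t,\qquad\tilde N(t,y_i(t))=O(\eps)t,\qquad A_\kappa(t,y_i(t))=O(\eps)t.
\end{equation}

In particular the slow AVs are behind $y_i(t)$, at a distance at least $ct$, with $c>0$ independent of $\eps$. Fix $t>0$ and let $p=\tilde\rho(t,y_i(t)+)$. By \textbf{(C2)}, a characteristic of $\tilde N$ of density $p$ ends at $(t,y_i(t))$. It extends back to time $(1-\theta)t$, where $\theta>0$ does not depend on $\eps$ or $t$. At that earlier point, by \eqref{near},
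\[
\tilde N=-\theta tR(f'(p))+O(\eps)t,\qquad A_\kappa=-\theta t\big(f(\rho_R)-\rho_Rf'(p)\big)+O(\eps)t.
\]
So \eqref{lower} gives
\[
R(f'(p))\leq\max_{r\in\{0,\rho_R\}}\big(f(r)-rf'(p)\big)+O(\eps).
\]
By \eqref{young}, $p$ is within $O(\sqrt\eps)$ of $0$ or of $\rho_R$. By \eqref{speed}, the flux of $\tilde\rho$ through $y_i$ then satisfies
\[
p\,(v(p)-\dot y_i)\leq O(\sqrt\eps)<\alpha_iR(\bar u_i+\eps)\leq\alpha_iR(\dot y_i),
\]
provided $\eps$ is small. Thus $\tilde\rho$ satisfies the constraint along every fast trajectory. It has no downward jump there, because fast and slow trajectories are disjoint for $t>0$. Hence $\tilde\rho$ is adapted to the whole family $y$, and $\rho=\tilde\rho$ by Lemma \ref{var}.

\medskip
\textbf{Step 4: fast trajectories.} The two solutions now have the same density $\tilde\rho$. Suppose that the two trajectories of a fast AV differ. Then, up to exchanging them, $y_i^1(s_1)=y_i^2(s_1)$ and $y_i^1<y_i^2$ on some interval $(s_1,s_2]$. The function $k=v^{-1}(u_i)$ is bounded away from $0$, and it has bounded variation by \textbf{(H1)}. By Step 1, no slow AV lies between the two curves. By the equation for $y_i^1$ and by \eqref{basic} for $y_i^2$, this contradicts Lemma \ref{gap}, applied to $\tilde\rho$ and the slow family. Uniqueness is proved.

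\medskip
\textbf{End of the proof of Theorem \ref{main}.} Existence is given by Theorem \ref{exist}. By the same theorem and uniqueness, the whole sequence $(\rho^m,y^m)$ converges to $(\rho,y)$ in $\mathcal X$. Outside a fixed bounded interval, $\rho^m$ and $\rho$ coincide with the unconstrained Kruzhkov solutions. Their $L^1$ distance there is at most $\|\rho_0^m-\rho_0\|_{L^1(\R)}$. \qed

\medskip
\textbf{Proof of Corollary \ref{cor}.} The set of controls in item 1 is compact in $L^1$, and its elements satisfy \textbf{(H1)} and \textbf{(H2)}. So item 1 follows from Theorem \ref{main}. For item 2, let $\Delta(u)$ be the diameter of the set of solutions, for a metric on $\mathcal X$. By Theorem \ref{exist}, $\Delta$ is upper semicontinuous, so $\{\Delta=0\}$ is a $G_\delta$ set. It contains all piecewise constant controls. \qed

\section{Proof of Theorem \ref{counter}}\label{sec:counter}
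Here $f(\rho)=\rho(1-\rho)$, $R(\sigma)=(1-\sigma)^2/4$ on $S=[-1,1]$, and all $\alpha_i$ equal $\alpha$. Let $\check\rho<\hat\rho=1-\check\rho$ be the roots of $f=\alpha/4$. A density $p$ violates the constraint of an AV moving at speed $u$ exactly when
\begin{equation}\label{forbidden}
(1-u)\check\rho<p<(1-u)\hat\rho .
\end{equation}

\subsection{An amplifying cycle}
Assume $\alpha<8/9$, that is, $2\check\rho<\hat\rho$. Fix $\mu\in(2\check\rho,\hat\rho)$, and then $\lambda>0$ so small that
\[
\lambda<\mu\check\rho\qquad\text{and}\qquad\Lambda:=\frac{\mu-\lambda}{\check\rho}-1>1 .
\]
Let $\rho_S$ be the classical shock with left state $\lambda$ and right state $\mu$, located at $x=\sigma t$, where $\sigma=1-\lambda-\mu>0$. The following control restores this shock and multiplies any error on the position of the AV by $-\Lambda$.

\begin{lemma}\label{cycle}
Let $\beta>0$. There are $T_4>0$, $\delta\in(0,1)$ and a control on $[0,T_4]$, taking successively the values $0$, $1-\lambda$, $0$, $1-\mu$, with the following property. For $|\xi-1|\leq\delta$, the solution with data $(\rho_S(0),\xi)$ satisfies
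\[
\rho(T_4)=\rho_S(T_4),\qquad y(T_4)-\sigma T_4=\beta-\Lambda(\xi-1).
\]
Its density is piecewise constant with at most four jumps at each time, and equals $\rho_S$ outside a bounded set independent of $\xi$.
\end{lemma}
\begin{proof}
Let $\hat B=A_{\hat\rho}+(\hat\rho-\mu)\xi$ and $\check B=A_{\check\rho}+(\check\rho-\mu)\xi$. Both equal $\alpha t/4-\mu\xi$ on the line $x=\xi$. Define
\[
N=\min\big\{A_\lambda,\ A_\mu,\ \hat B\vee\check B\big\},\qquad\rho=-\partial_xN .
\]
Then $\rho(0)=\rho_S(0)$. On each side of $x=\xi$, $N$ is a minimum of affine counting functions, so $\rho$ is an entropy solution there. Since $f(\lambda)<\alpha/4<f(\mu)$, there is a non classical shock $(\hat\rho,\check\rho)$ at $x=\xi$ until the time
\[
t_\xi=\frac{(\mu-\lambda)\xi}{\alpha/4-f(\lambda)}.
\]
For $t\geq t_\xi$ we have $N=\min\{A_\lambda,\check B,A_\mu\}$. The density then consists of two classical shocks $(\lambda,\check\rho)$ and $(\check\rho,\mu)$. At time $t_\xi$ the first is at $\xi$ and the second is strictly ahead of it. Both move to the right. They merge in finite time, and afterwards $\rho=\rho_S$. We now describe the AV.

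\emph{On $(0,T_1)$, $u=0$.} We take $T_1>t_\xi$. The AV stands at $\xi$. The flux through it is $\alpha/4$ before $t_\xi$ and $f(\lambda)$ after.

\emph{On $(T_1,T_2)$, $u=1-\lambda$.} The AV moves with the cars, so $N(t,y(t))=A_\lambda(T_1,\xi)$. Fix $T_2$ slightly larger than $t_1$. In the limit case $\xi=1$, $T_1=t_1$, the AV is in the interior of the region $\{\rho=\check\rho\}$ at time $T_2$. By continuity, we can fix $T_1\in(t_1,T_2)$ and $\delta$ such that this still holds, and $t_\xi<T_1$, for all $|\xi-1|\leq\delta$. The identity $\check B(T_2,y(T_2))=A_\lambda(T_1,\xi)$ then gives
\[
y(T_2)=\frac{\alpha T_2/4-f(\lambda)T_1}{\check\rho}-\Lambda\xi .
\]

\emph{On $(T_2,T_3)$, $u=0$.} The AV stands still and sees the densities $\check\rho$ and then $\lambda$, which satisfy the constraint. We choose $T_3$ so large that, for all $\xi$, the two shocks have merged. The AV is then behind the resulting shock.

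\emph{On $(T_3,T_4)$, $u=1-\mu$.} The AV moves at the speed $1-\mu=\sigma+\lambda$ in both states $\lambda$ and $\mu$. Neither state satisfies \eqref{forbidden}. We choose $T_4$ so that $y(T_4)-\sigma T_4=\beta$ when $\xi=1$.
\end{proof}

\subsection{Proof of part A}
System \eqref{eq} is invariant under translations and dilations of $(t,x)$. Take $\beta=\Lambda$, and set $\tau_j=\Lambda^jT_4/(\Lambda-1)$ for $j\in\mathbb Z$. On $[\tau_j,\tau_{j+1}]$ we use the control of Lemma \ref{cycle}, dilated by $\Lambda^j$. For each $|\zeta|\leq\delta$, the corresponding solutions fit together with
\[
\rho(\tau_j)=\rho_S(\tau_j),\qquad y(\tau_j)=\sigma\tau_j+\Lambda^j\big(1+(-1)^j\zeta\big).
\]
We have $y(0+)=0$, and $\rho=\rho_S$ for $|x|\geq Ct$. So each $\zeta$ gives a solution with data $(\rho_S(0),0)$, and these solutions are distinct on every interval $[0,T]$. \qed

\subsection{Proof of part B}
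We use the variables $X=x-t$, $Y=y-t$ and $w=1-u$. The system becomes
\[
\partial_t\rho-\partial_X(\rho^2)=0,\qquad-\rho^2-\dot Y\rho\leq\frac\alpha4\dot Y^2,\qquad\dot Y=-\max\{w,\rho_+\}.
\]
It makes sense for all $w\geq0$, and it is invariant under
\[
\Phi:(t,X,\rho,w)\mapsto(t/2,\ X/4,\ \rho/2,\ w/2).
\]
For $j\geq0$, let $\rho_0=2^{-j}\lambda$ on $4^{-j}(-4,-2)$ and $\rho_0=2^{-j}\mu$ on $4^{-j}(-2,-1)$. Let $\rho_0=0$ elsewhere. Then $\rho_0\in BV$. Let $\bar\rho$ be the unconstrained Kruzhkov solution. Its characteristic speeds $-2\bar\rho$ lie in $[-2,0]$, which has three consequences.
\begin{itemize}
\item We have $\bar\rho(t/2,X/4)=\bar\rho(t,X)/2$ for $X>-4$.
\item Let $X_*=-2-(\lambda+\mu)/4$. Near the point $(1/4,X_*)$, $\bar\rho$ is a single shock $(\lambda,\mu)$ through that point. Hence near $(1/8,X_*/4)$ it is a single shock $(\lambda/2,\mu/2)$.
\item We have $\bar\rho\geq c_0>0$ on $[0,1/4]\times[-3,-1/4]$. Indeed, a characteristic of density less than $1/4$ which ends there starts in $[-3,-1/8]$.
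\end{itemize}
Fix an integer $K$ with $c_0\Lambda^K\geq4$, and then a small $b>0$. We define a control on $[1/8,1/4]$, for a reference AV starting at $(X_*+b)/4$.

First we perform $K$ cycles of Lemma \ref{cycle} with $\beta=1$. They are transformed by $\Phi$, and dilated so that the reference distance to the shock is $b/4$. For small $b$ they end before $t=3/16$, and they take place in the region where $\bar\rho$ is a single shock. Afterwards the density is again $\bar\rho$.

Next we use $w=w_0:=\max\{32,1/\check\rho\}$ until the reference AV reaches the car trajectory of $\bar\rho$ passing through $(1/4,X_*+b)$. This takes a time less than $1/16$. Meanwhile $\dot Y=-w_0$, and the constraint holds because $\bar\rho\leq w_0\check\rho$. Finally we use $w=0$, so that the AV moves with the cars. The reference AV ends at $X_*+b$.

With this control, let the AV start at $(X_*+b+d)/4$, with $d$ small, and denote its final position by $X_*+b+\Psi(d)$. The cycles multiply the deviation by $(-\Lambda)^K$, and the second phase preserves it. The last phase preserves the mass of $\bar\rho$ between the AV and the reference AV. Hence $\Psi$ is continuous and strictly monotone near $0$, with
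\[
\Psi(0)=0,\qquad|\Psi(d)|\geq c_0\Lambda^K|d|/4\geq|d|.
\]
So $\Psi(I)\supset I$ for a small interval $I=[-d_0,d_0]$.

Choose $j_0$ with $2^{-j_0}w_0\leq1$ and $2^{-j_0-2}\leq T$. For $j\geq j_0$, we use on $[2^{-j-3},2^{-j-2}]$ the image of the above control by $\Phi^j$. After time $2^{-j_0-2}$ we take $w=0$. Then $u=1-w$ has values in $[0,1]$, and its variation on the $j$-th interval is $O(2^{-j})$. So $u\in BV$, and $u$ is piecewise constant away from $t=0$.

Every $d_{j_0}\in I$ determines a sequence $(d_j)$ in $I$ with $\Psi(d_{j+1})=d_j$. The corresponding pieces fit together, with $Y(2^{-j-2})=4^{-j}(X_*+b+d_j)$. The density differs from $\bar\rho$ only during the cycles, by a bounded number of jumps, on sets which shrink to the origin as $t\to0$. After time $2^{-j_0-2}$ the solution is continued by Theorem \ref{exist}, and $\rho=\bar\rho$ by \eqref{follow}. We obtain a continuum of solutions with data $(\rho_0,0)$ and bounded total variation. \qed

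\subsection{Proof of part C}
The two AVs will work like the gates of a lock: each oscillation lets an extra amount of traffic of order $d$ pass through the gap between them.

Let $\rho_0=k:=\alpha/4$. For $j\geq2$ let $\eps_j=\eps/(j\log^2j)$, with $\eps$ small. Consider consecutive intervals $I_j\subset[0,T]$ of length $4\eps_j$, starting from $t=0$. On the four quarters of $I_j$, let $(u_1-\frac12,u_2-\frac12)$ take the values
\[
(-\eps_j,0),\qquad(\eps_j,0),\qquad(0,\eps_j),\qquad(0,-\eps_j).
\]
Afterwards let $u_1=u_2=\frac12$. Then \textbf{(H1)} and \textbf{(H2)} hold.

Fix $\kappa\in(\hat\rho/2,1/2)$, and note that $k=\check\rho\hat\rho<\kappa$. For small $\eps$ we have $u_i<v(\kappa)$, and $D_i(\cdot,\kappa)=0$ by \eqref{forbidden}. Lemma \ref{balance} gives $\rho^d\leq\kappa$, so $\dot y_i=u_i$. In particular $y_1\leq t/2$ and $y_2\geq t/2+d$.

Normalize $N^d(0,x)=-kx$. Since $k=-\alpha R'(\frac12)$, formula \eqref{formula} can be written
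\[
N^d(T,T/2)=\alpha R(\tfrac12)T+\min_{\gamma(T)=T/2}\int_0^TE\,dt,\qquad E=\frac\alpha4\big(\dot\gamma-\tfrac12\big)^2+(a-\alpha)R(\dot\gamma).
\]
We have $E\geq0$, and $E\geq c>0$ outside $\Gamma$. If $d=0$, the line $\gamma=t/2$ is contained in $\Gamma$, and the minimum is $0$.

Let $d>0$. If $\gamma$ meets both trajectories during $I_j$, it spends a time at least $d/2$ in the strip $t/2<x<t/2+d$, which is outside $\Gamma$. If it misses one of them, then $E\geq\min\{c,\alpha\eps_j^2/4\}$ a.e.\ on the half of $I_j$ where the other one oscillates. Therefore, for small $d$,
\[
N^d(T,T/2)-N^0(T,T/2)\geq c'\sum_j\min\{d,\eps_j^3\}\geq c''d^{2/3}|\log d|^{-2}.
\]
Since $N^d(T,x)=N^0(T,x)$ for large $x$, the left-hand side is at most $\|\rho^d(T)-\rho^0(T)\|_{L^1(\R)}$. \qed

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{trace}}\label{app:trace}
Let $q=\frac d{dt}N(t,z(t))$. For a.e.\ $t$, the derivatives $\dot z$, $q$, $\dot y_j$, $\dot n_j$ exist, and $\dot y_j=\dot z$, $\dot n_j=q$ whenever $y_j(t)=z(t)$. Fix such a $t>0$, and suppose that one of the limits at $x_0=z(t)$ does not exist.

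Let $p$ be a value given by Lemma \ref{osc}. Along a subsequence, its characteristics start at points $(t-h_m,y_j(t-h_m))$, where $h_m\to0$ and $j$ is a fixed index with $y_j(t)=z(t)$. For every $\theta>0$ and large $m$, \eqref{sub} gives
\[
N(t,x_m)\leq n_j(t-\theta h_m)+\theta h_mR\Big(\frac{x_m-y_j(t-\theta h_m)}{\theta h_m}\Big),
\]
with equality for $\theta=1$. We subtract $n_j(t)$, divide by $h_m$ and let $m\to\infty$. It follows that
\[
\theta\mapsto\theta R\Big(\dot z+\frac{f'(p)-\dot z}\theta\Big)-\theta q
\]
is minimal at $\theta=1$. Its derivative there is $f(p)-\dot zp-q$. This vanishes for at most two values of $p$, which contradicts Lemma \ref{osc}. So both limits exist.

The derivative of $t\mapsto\eps^{-1}\int_0^\eps N(t,z(t)\pm x)\,dx$ is the average of $f(\rho)-\dot z\rho$ over the same interval. Letting $\eps\to0$ gives the stated identities, by dominated convergence. \qed

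\section{Proofs of Lemmas \ref{var}, \ref{limit} and \ref{balance}}\label{app:var}
We start with a cut-off argument. Let $(\eta,Q)$ be any bounded pair with $\partial_t\eta+\partial_xQ\leq0$ outside finitely many Lipschitz curves $z_l$. Assume that it has one-sided limits on these curves for a.e.\ $t$. Then, in the whole strip,
\begin{equation}\label{cut}
\partial_t\eta+\partial_xQ\leq\sum\big[Q-\dot z_l\eta\big]_{z_l(t)-}^{z_l(t)+}\ \delta_{x=z_l(t)},
\end{equation}
where, at each time, the sum runs over the \emph{distinct} positions of the curves. To see this, multiply the test function by $\chi_\eps=\min\{1,\eps^{-1}\min_l|x-z_l(t)|\}$, which is Lipschitz and vanishes on the curves. The integral $\int|\nabla_{t,x}\chi_\eps|\,dx$ is bounded uniformly in $t$ and $\eps$. For a.e.\ $t$, the terms containing $\nabla\chi_\eps$ converge to the jumps in \eqref{cut}. Dominated convergence gives \eqref{cut}.

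\medskip
\textbf{Proof of Lemma \ref{balance}.} We apply \eqref{cut} to $(\eta,Q)\mathbf 1_{\{z_1<x<z_2\}}$, with the curves $z_1$, $z_2$ and $y_j$. At a position $y_j\in(z_1,z_2)$, let $g(r)=f(r)-\dot y_jr$, so that $g(\rho_\pm)=q_j$. The jump is $g(\rho_+\vee\kappa)-g(\rho_-\vee\kappa)$. It vanishes unless $\kappa$ is strictly between $\rho_-$ and $\rho_+$. If $\rho_-<\kappa<\rho_+$, it is $q_j-g(\kappa)\leq0$. If $\rho_+<\kappa<\rho_-$, it is $g(\kappa)-q_j=f(\kappa)-\ell_l(t,\kappa)$, where $l$ is an AV at this position with the least $\alpha_l$. \qed

\medskip
\textbf{Proof of Lemma \ref{limit}.} By \eqref{formula}, the $N^m$ are uniformly Lipschitz in $(t,x)$. Near a point outside $\Gamma$, for large $m$ and small $t-s$, \eqref{formula} is the Hopf-Lax formula, which passes to the limit. So $\rho$ is locally a Kruzhkov solution outside $\Gamma$. Since $\Gamma$ has finite time sections, $\partial_tN=f(\rho)$ a.e.\ and $\rho\in C([0,T];L^1_\loc)$. This proves item 1. Item 2 follows from the local uniform semiconcavity of $N^m(t_m,\cdot)$ away from the points $y_i(t)$.

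For item 3, take $t$ at which the conclusion of Lemma \ref{trace} holds along $y_i$, $\rho_->\rho_+$, and all curves through $x_0=y_i(t)$ have the same derivative $\sigma$. Let $k$ maximize $f(r)-\sigma r$. By Lemma \ref{trace} and concavity, $\rho_+<k<\rho_-$. Hence
\begin{equation}\label{kink}
N(t,x)+k(x-x_0)\geq n_i(t)\qquad\text{for $x$ near }x_0.
\end{equation}
Let $h$ be small, and let $\gamma$ be a minimizer for $N^m$ on $[t,t+h]$ ending at $\tilde y_i^m(t+h)$. For large $m$, it can only meet the curves $\tilde y_j^m$ with $y_j(t)=x_0$. Let $s_1$ be the infimum of the times at which it does. For $s=s_1$ and $s=t+h$ we have $\gamma(s)=x_0+\sigma(s-t)+\mathcal E$. Here $\mathcal E$ denotes any error with $\limsup_m|\mathcal E|=o(h)$.

We use $R(\dot\gamma)\geq f(k)-k\dot\gamma$ and $R(\sigma)=f(k)-k\sigma$. The cost of $\gamma$ on $[t,s_1]$ is at least
\[
(s_1-t)R(\sigma)+k(\gamma(t)-x_0)+\mathcal E.
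\]
Its cost on $[s_1,t+h]$ is at least $a(t,x_0)(t+h-s_1)R(\sigma)+\mathcal E$. We add these bounds, use \eqref{kink} and let $m\to\infty$. The result is $n_i(t+h)\geq n_i(t)+a(t,x_0)R(\sigma)h+o(h)$. \qed

\medskip
\textbf{Proof of Lemma \ref{var}.} \emph{Existence.} Let $N_0'=-\rho_0$, and define $N$ by \eqref{formula} with $s=0$ and $N(0,\cdot)=N_0$. The integrand is nonnegative, lower semicontinuous, and convex in $\dot\gamma$. So the cost is lower semicontinuous under uniform convergence of the admissible paths \cite{Ioffe}, and the minimum is attained. Dynamic programming gives \eqref{formula} for all $s$.

Let $\gamma$ be a minimizer for $(t,x)$. For $x'>x$, consider the path $r\mapsto\max\{\gamma(r),x'-V(t-r)\}$. Since $R(V)=0$ and $N_0$ is nonincreasing, we get $N(t,x')\leq N(t,x)$.

Next, $N(t,x)+x$ is the minimum of $N_0(\gamma(0))+\gamma(0)+\int(aR(\dot\gamma)+\dot\gamma)$. The function $N_0(x)+x$ is nondecreasing. The new integrand is a.e.\ nonnegative, because $R(\sigma)\geq-\sigma$ and $\dot y_i\geq0$. It vanishes a.e.\ on lines of speed $f'(1)$. For $x'<x$, the path $r\mapsto\min\{\gamma(r),x'-f'(1)(t-r)\}$ thus gives $N(t,x')+x'\leq N(t,x)+x$.

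Hence $-1\leq\partial_xN\leq0$, and Lemma \ref{limit} applies to the constant sequence $N^m=N$. Taking $\gamma=y_i$ in \eqref{formula} gives $q_i\leq a(t,y_i)R(\dot y_i)$. So $\rho=-\partial_xN$ is adapted to $y$.

\emph{Uniqueness.} We follow the dissipative germ argument of \cite{AGS,AKR,Syl22}. Let $\rho$ and $\rho'$ be adapted to $y$. The pair $\eta=|\rho-\rho'|$, $Q=\sgn(\rho-\rho')(f(\rho)-f(\rho'))$ satisfies $\partial_t\eta+\partial_xQ\leq0$ outside $\Gamma$ \cite{Kru}. Its jump at $y_i$ in \eqref{cut} is
\[
\big(\sgn(\rho_+-\rho'_+)-\sgn(\rho_--\rho'_-)\big)(q_i-q_i').
\]
Suppose that it is positive, with $q_i>q_i'$, say. Then $\rho_-<\rho_-'$ and $\rho_+'<\rho_+$. Since $q_i'<q_i\leq aR(\dot y_i)$, condition 2 gives $\rho_-'\leq\rho_+'$. So $\rho_\pm'$ lie between $\rho_-$ and $\rho_+$, and concavity gives $q_i'\geq q_i$, a contradiction. Thus $\partial_t\eta+\partial_xQ\leq0$ in the whole strip, and $\rho=\rho'$ if the initial data agree. \qed

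\footnotesize
\begin{thebibliography}{99}
\bibitem{AGS} B. Andreianov, P. Goatin, N. Seguin. Finite volume schemes for locally constrained conservation laws. \emph{Numer. Math.} 115, 2010.
\bibitem{AKR} B. Andreianov, K. H. Karlsen, N. H. Risebro. A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. \emph{Arch. Ration. Mech. Anal.} 201, 2011.
\bibitem{CG07} R. M. Colombo, P. Goatin. A well posed conservation law with a variable unilateral constraint. \emph{J. Differential Equations} 234, 2007.
\bibitem{CM03} R. M. Colombo, A. Marson. A H\"older continuous ODE related to traffic flow. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133, 2003.
\bibitem{Daf77} C. M. Dafermos. Generalized characteristics and the structure of solutions of hyperbolic conservation laws. \emph{Indiana Univ. Math. J.} 26, 1977.
\bibitem{Dag05} C. F. Daganzo. A variational formulation of kinematic waves: basic theory and complex boundary conditions. \emph{Transportation Res. B} 39, 2005.
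\bibitem{DG14} M. L. Delle Monache, P. Goatin. Scalar conservation laws with moving constraints arising in traffic flow modeling: an existence result. \emph{J. Differential Equations} 257, 2014.
\bibitem{DG17} M. L. Delle Monache, P. Goatin. Stability estimates for scalar conservation laws with moving flux constraints. \emph{Netw. Heterog. Media} 12, 2017.
\bibitem{Evans} L. C. Evans. \emph{Partial Differential Equations}. American Mathematical Society, 1998.
\bibitem{Fil} A. F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.
\bibitem{GGLP} M. Garavello, P. Goatin, T. Liard, B. Piccoli. A multiscale model for traffic regulation via autonomous vehicles. \emph{J. Differential Equations} 269, 2020. arXiv:1910.04021.
\bibitem{GDDF} P. Goatin, C. Daini, M. L. Delle Monache, A. Ferrara. Interacting moving bottlenecks in traffic flow. \emph{Netw. Heterog. Media} 18, 2023.
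\bibitem{Ioffe} A. D. Ioffe. On lower semicontinuity of integral functionals I. \emph{SIAM J. Control Optim.} 15, 1977.
\bibitem{Kru} S. N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Mat. Sb.} 81, 1970.
\bibitem{LP19} T. Liard, B. Piccoli. Well-posedness for scalar conservation laws with moving flux constraints. \emph{SIAM J. Appl. Math.} 79, 2019. arXiv:1801.04814.
\bibitem{LP21} T. Liard, B. Piccoli. On entropic solutions to conservation laws coupled with moving bottlenecks. \emph{Commun. Math. Sci.} 19, 2021.
\bibitem{LW55} M. J. Lighthill, G. B. Whitham. On kinematic waves II. \emph{Proc. Roy. Soc. London Ser. A} 229, 1955.
\bibitem{Ric56} P. I. Richards. Shock waves on the highway. \emph{Operations Res.} 4, 1956.
\bibitem{SC17} M. D. Simoni, C. G. Claudel. A fast semi-analytic algorithm for computing solutions associated with multiple moving or fixed bottlenecks: application to joint scheduling and signal timing. arXiv:1701.01026, 2017.
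\bibitem{Syl21} A. Sylla. Influence of a slow moving vehicle on traffic: well-posedness and approximation for a mildly nonlocal model. \emph{Netw. Heterog. Media} 16, 2021. arXiv:2405.02215.
\bibitem{Syl22} A. Sylla. A LWR model with constraints at moving interfaces. \emph{ESAIM Math. Model. Numer. Anal.} 56, 2022. arXiv:2405.02526.
\bibitem{Vas} A. Vasseur. Strong traces for solutions of multidimensional scalar conservation laws. \emph{Arch. Ration. Mech. Anal.} 160, 2001.
\end{thebibliography}
\end{document}
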